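\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AS}{\EuScript A}
\newcommand{\BS}{\EuScript B}
\newcommand{\CS}{\EuScript C}
\newcommand{\MS}{\EuScript M}
\newcommand{\ZS}{\EuScript Z}
\newcommand{\KC}{\mathcal K}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ttau}{\boldsymbol\tau}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\BAR}{Bar}
\newcommand{\uHom}{\underline{\Hom}}

\begin{document}

\title{A short proof of the lifting lemma for Drinfeld centralizers}
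\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lifting lemma of Elias and Hogancamp says that a complex which centralizes an additive monoidal category $\AS$ up to homotopy also centralizes $\KC^b(\AS)$, provided that certain negative extensions vanish. We give a short proof. The vanishing hypothesis says that one explicit bimodule of ``negligible'' maps is acyclic, and modulo this bimodule the termwise formula for the lift satisfies the required identities exactly. The same bimodule gives a direct proof of the $A_\infty$ version of the lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Drinfeld centralizers}

For an element of a bimodule over a ring, commuting with the ring is a property. For an object of a bimodule category it is a structure, and one must ask whether that structure survives when the category is enlarged.

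Fix a commutative ring $\kk$. Let $(\AS,\star,\one)$ be an additive $\kk$-linear monoidal category, and let $\MS$ be an additive $\kk$-linear bimodule category over $\AS$. We suppress associators and unitors.

\begin{definition}
An object of the \emph{Drinfeld centralizer} $\ZS(\AS,\MS)$ is an object $Z\in\MS$ together with isomorphisms $\tau_A\colon Z\star A\to A\star Z$, natural in $A\in\AS$, which are multiplicative:
\begin{equation}\label{eq:mult}
\tau_{A\star A'}=(\id_A\star\tau_{A'})\circ(\tau_A\star\id_{A'}).
\end{equation}
\end{definition}

The bounded homotopy category $\KC^b(\MS)$ is a bimodule category over both $\AS$ and $\KC^b(\AS)$. The main theorem of Elias and Hogancamp \cite[Theorems 1.5 and 2.20]{EH} compares the two centralizers.

\begin{theorem}[Lifting lemma]\label{thm:intro}
Let $Z$ be a bounded complex over $\MS$ such that
\begin{equation}\label{eq:vanishing}
H^k\big(\uHom(Z\star A,A'\star Z)\big)=0\qquad\text{for all $k<0$ and all $A,A'\in\AS$.}
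\end{equation}
Then every $(Z,\tau)\in\ZS(\AS,\KC^b(\MS))$ has a lift $(Z,\ttau)\in\ZS(\KC^b(\AS),\KC^b(\MS))$. Exactly one lift is filtered.
\end{theorem}

Here \emph{filtered} means that each $\ttau_X$ is represented by a chain map which carries $Z\star X^{\ge i}$ into $X^{\ge i}\star Z$ and induces the $\tau_{X^i}$ on subquotients.

The idea of our proof is as follows. Choose chain maps $t_A$ representing the $\tau_A$, and for a complex $X$ let $t_X$ be the diagonal matrix with entries $t_{X^i}$. In general $t_X$ is not a chain map, and it is neither natural nor multiplicative. However, all three errors lie in the dg bimodule $N$ generated by the maps $Z\star A\to A'\star Z$ of negative degree, and \eqref{eq:vanishing} says exactly that $N$ is acyclic. So one correction by an element of $N$ turns $t_X$ into a chain map. The other two errors are then cycles in $N$, hence null-homotopic. Section \ref{s:lifting} gives the complete argument, ending with Theorem \ref{thm:drinfeld}.

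\begin{remark}
Uniqueness is stated in \cite[Theorem 2.20]{EH} without the word ``filtered''. The argument given there, through \cite[Lemma 2.16]{EH}, concerns filtered maps. Example \ref{ex:nonunique} shows that the qualification cannot be dropped.
\end{remark}

\begin{remark}
The proof in \cite[\S 2]{EH} is by obstruction theory. It extends a homotopy commutative ladder to a chain map by successive corrections, and obtains multiplicativity from a second lifting theorem, for functors of several variables. It also compares the signs in $Z\star(-)$ with those in a totalized functor. None of these steps is needed here. What we keep is the filtration of \cite[Lemma 2.15]{EH}, which we use only to see that a finite extension of acyclic complexes is acyclic.

Truncating a hom complex that has no negative cohomology is an old device, used for instance in Keller's proof of Rickard's theorem \cite{Kel93}. Truncating on an additive subcategory and then passing to complexes is familiar from weight structures, see \cite[\S 6]{Bon} and \cite[\S 2]{Vol}. In that language $N$ is a model for the truncation of a bimodule to negative degrees. Our contribution is to observe that this model makes the lifting problem strict, monoidal structure included.
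\end{remark}

\subsection{Applications to Rouquier complexes}

Suppose that $\MS=\AS$, possibly with the left action twisted by an autoequivalence, and that $Z$ is invertible in $\KC^b(\AS)$. As noted in \cite{EH}, condition \eqref{eq:vanishing} then holds as soon as $\tau$ exists: the group in question is isomorphic to $H^k(\uHom(Z\star A,Z\star A'))\cong H^k(\uHom(A,A'))$. In this way Elias and Hogancamp pass from the Hecke category to its homotopy category when they study half twists, full twists and Coxeter braids. Their construction of $\tau$ for these Rouquier complexes \cite[\S 3]{EH} is independent of the lifting lemma, and we do not revisit it.

\subsection{The $A_\infty$-Drinfeld centralizer}

Elias and Hogancamp also define a homotopy coherent centralizer $\ZS_\infty$, which we recall in \S\ref{s:infty}. We reprove their lifting theorem for it \cite[Theorem 5.18]{EH}, under the same hypotheses.

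\begin{theorem}\label{thm:intro infty}
Assume \eqref{eq:vanishing}, and assume that the hom spaces of $\AS$ are projective over $\kk$. Then every $(Z,\tau)\in\ZS(\AS,\KC^b(\MS))$ lifts to $\ZS_\infty(\AS,\Ch^b(\MS))$, and from there to $\ZS_\infty(\Ch^b(\AS),\Ch^b(\MS))$. Each lift is unique up to isomorphism, and the second one induces the filtered lift of Theorem \ref{thm:intro}.
\end{theorem}

This is proved as Theorem \ref{thm:infty}. Both stages follow from one standard lemma on the Maurer--Cartan equation.

\begin{remark}
In \cite{EH} the second stage rests on explicit formulas comparing the bar complexes of $\AS$ and $\Ch^b(\AS)$, taken from \cite{GHW,Hog}. Stroppel and Wedrich \cite{SW} independently use a deformation retraction of bar complexes to treat Rouquier complexes of shuffle braids. Those complexes were treated earlier by $\infty$-categorical methods in \cite{LMGRSW}. We need no comparison formulas, and the proof of Theorem \ref{thm:intro} uses neither bar complexes nor higher categories.
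\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lifting lemma}\label{s:lifting}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Complexes and bimodules}

Until \S\ref{ss:drinfeld} the category $\AS$ need not be monoidal. We write $\Ch^b(\AS)$ for the dg category of bounded complexes. The differential of a complex is $\delta$, and the differential of $\uHom(X,Y)$ is $d(f)=\delta f-(-1)^{|f|}f\delta$. The letters $A,A'$ denote objects of $\AS$, viewed as complexes in degree zero.

A complex $X$ comes with inclusions $\iota_i\colon X^i\to X$ of degree $i$ and projections $\pi_i\colon X\to X^i$ of degree $-i$. They satisfy $\sum_i\iota_i\pi_i=\id_X$ and
\begin{equation}\label{eq:iota}
d(\iota_i)=\delta\iota_i=\iota_{i+1}\delta^i,\qquad
(-1)^{i+1}d(\pi_i)=\pi_i\delta=\delta^{i-1}\pi_{i-1}.
\end{equation}

A \emph{bimodule} $V$ over a dg category is a family of complexes $V(X,Y)$ whose elements can be composed with morphisms as if they were maps $X\to Y$. That is, $v\in V(X,Y)$, $f\colon X'\to X$ and $g\colon Y\to Y'$ give $gvf\in V(X',Y')$, subject to the unit, associativity and Leibniz rules. We call $V$ \emph{acyclic} if every $V(X,Y)$ is acyclic. Over $\Ch^b(\AS)$, an element $v\in V(X,Y)$ is the same as a finite matrix of \emph{entries}:
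\[
v=\sum_{i,j}\iota_j\,v_{ji}\,\pi_i,\qquad v_{ji}:=\pi_j\,v\,\iota_i\in V(X^i,Y^j),\qquad |v_{ji}|=|v|+i-j.
\]

\begin{lemma}\label{lem:acyclic}
A bimodule $V$ over $\Ch^b(\AS)$ is acyclic if $V(A,A')$ is acyclic for all $A,A'\in\AS$.
\end{lemma}

\begin{proof}
By \eqref{eq:iota}, $d(\iota_jw\pi_i)$ equals $(-1)^j\iota_jd(w)\pi_i$ plus terms in positions $(j+1,i)$ and $(j,i-1)$. So the matrices supported on $j-i\ge p$ form a subcomplex of $V(X,Y)$. This filtration is finite, and its subquotients are sums of shifts of the acyclic complexes $V(X^i,Y^j)$.
\end{proof}

\subsection{Lifting natural transformations}\label{ss:nat}

Let $\BS$ be an additive $\kk$-linear category and let $F,G\colon\Ch^b(\AS)\to\Ch^b(\BS)$ be dg functors. For instance, they could be the totalizations of two functors defined on $\AS$, as in \cite[Theorem 2.12]{EH}. They define a bimodule
\[
E(X,Y):=\uHom(FX,GY),\qquad gef:=G(g)\circ e\circ F(f).
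\]
Let $\tau\colon F\to G$ be a natural transformation between the induced functors $\AS\to\KC^b(\BS)$. A \emph{filtered lift} of $\tau$ at $X$ is a chain map $T\colon FX\to GX$ such that $T_{ji}=0$ for $j<i$, and each $T_{ii}$ is a chain map representing $\tau_{X^i}$.

\begin{theorem}\label{thm:nat}
Suppose that $H^k(E(A,A'))=0$ for all $k<0$ and all $A,A'\in\AS$. Then $\tau$ has a filtered lift $T_X$ at every $X$, unique up to homotopy. The homotopy classes $\ttau_X$ of these maps form a natural transformation of functors $\KC^b(\AS)\to\KC^b(\BS)$ extending $\tau$. It is invertible if $\tau$ is.
\end{theorem}

\begin{proof}
Let $N(A,A')\subset E(A,A')$ be the subcomplex
\[
\cdots\to E^{-2}(A,A')\to E^{-1}(A,A')\to d\big(E^{-1}(A,A')\big)\to0.
\]
It is stable under composition with morphisms of $\AS$, and it is acyclic by hypothesis. Call $e\in E(X,Y)$ \emph{negligible} if each entry $e_{ji}$ lies in $N(X^i,Y^j)$. The negligible elements $N(X,Y)$ are stable under $e\mapsto gef$ by matrix multiplication. They are spanned by the $\iota_jn\pi_i$ with $n\in N(X^i,Y^j)$, so they are also stable under $d$, by the Leibniz rule. Thus $N$ is a sub-bimodule of $E$, and \emph{$N$ is acyclic} by Lemma \ref{lem:acyclic}. We write $\equiv$ for congruence modulo $N$. Acyclicity implies:
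\begin{equation}\label{eq:principle}
\text{congruent closed elements of $E$ are homotopic.}
\end{equation}

Choose chain maps $t_A$ representing $\tau_A$, and put $t_X:=\sum_i\iota_i\,t_{X^i}\,\pi_i$. For every $f\in\uHom(X,Y)$, closed or not, we have
\begin{equation}\label{eq:central}
f\,t_X\equiv t_Y\,f.
\end{equation}
Indeed, the entries of the difference are the degree zero maps $f_{ji}t_{X^i}-t_{Y^j}f_{ji}$, which are null-homotopic by naturality of $\tau$. Using \eqref{eq:iota} and taking $f=\delta$, we get
\begin{equation}\label{eq:closed}
d(t_X)=\delta\,t_X-t_X\,\delta\equiv0.
\end{equation}
So $d(t_X)$ is a cycle in $N$, and equals $d(n_X)$ for some negligible $n_X$ of degree zero. Then
\[
T_X:=t_X-n_X
\]
is a chain map congruent to $t_X$.

The $(j,i)$ entry of a degree zero map has degree $i-j$. Hence a chain map is congruent to $t_X$ if and only if it is a filtered lift. This proves existence, and \eqref{eq:principle} proves uniqueness. For a chain map $f\colon X\to Y$ we have $fT_X\equiv T_Yf$ by \eqref{eq:central}, so \eqref{eq:principle} proves naturality.

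If $\tau$ is invertible then $FA\simeq GA$ for all $A$, so the hypothesis also holds for the pairs $(G,F)$, $(F,F)$ and $(G,G)$. Either composite of filtered lifts of $\tau$ and $\tau^{-1}$ is a filtered lift of the identity. By uniqueness it is homotopic to the identity.
\end{proof}

\subsection{The Drinfeld centralizer}\label{ss:drinfeld}

Now take $F=Z\star(-)$ and $G=(-)\star Z$, so that $E(X,Y)=\uHom(Z\star X,Y\star Z)$. For $e\in E(X,Y)$ and $e'\in E(X',Y')$ set
\[
e\bullet e':=(-1)^{|e||e'|}(\id_Y\star e')\circ(e\star\id_{X'})\ \in\ E(X\star X',Y\star Y').
\]
This product satisfies the Leibniz rule. The interchange law gives
\begin{equation}\label{eq:interchange}
(gef)\bullet(g'e'f')=\pm\,(g\star g')\,(e\bullet e')\,(f\star f'),
\end{equation}
where $\pm$ is the Koszul sign for reordering the six letters.

\begin{theorem}\label{thm:drinfeld}
Assume \eqref{eq:vanishing}, and let $(Z,\tau)\in\ZS(\AS,\KC^b(\MS))$. Then the unique filtered lift $\ttau$ of $\tau$ makes $Z$ an object of $\ZS(\KC^b(\AS),\KC^b(\MS))$.
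\end{theorem}

\begin{proof}
By Theorem \ref{thm:nat}, $\ttau$ is a natural isomorphism. By \eqref{eq:principle}, multiplicativity will follow from
\[
T_X\bullet T_Y\ \equiv\ t_X\bullet t_Y\ \equiv\ t_{X\star Y}\ \equiv\ T_{X\star Y}.
\]
The last congruence holds by construction.

For the first, substitute $T=t-n$ and expand into entries. By \eqref{eq:interchange}, the difference is a sum of terms $\pm(\iota\star\iota)(e\bullet e')(\pi\star\pi)$, where $e$ and $e'$ are entries of $t$ or of $n$, and at least one is an entry of $n$. Such a product $e\bullet e'$ either has negative degree, or is the product of a boundary and a cycle of degree zero. In both cases it is negligible.

For the second, use $t_X\iota_i=\iota_it_{X^i}$, then \eqref{eq:mult}, then \eqref{eq:central}:
\[
(t_X\bullet t_Y)(\iota_i\star\iota_j)
=(\iota_i\star\iota_j)(t_{X^i}\bullet t_{Y^j})
\equiv(\iota_i\star\iota_j)\,t_{X^i\star Y^j}
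\equiv t_{X\star Y}\,(\iota_i\star\iota_j).
\]
The equality comes from \eqref{eq:interchange}, and has no sign because each $t$ has degree zero. Now compose on the right with $(-1)^{ij}\pi_i\star\pi_j$ and sum over $i,j$.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\begin{example}\label{ex:nonunique}
Let $\AS=\MS$ be the category of finite dimensional $\mathbb Q$-vector spaces, and let $(Z,\tau)=(\one,\id)$. Cohomology identifies $\KC^b(\AS)$ with the monoidal category of finite dimensional graded vector spaces. For each $\lambda\in\mathbb Q^\times$, multiplication by $\lambda^i$ on $H^i(X)$ is a lift of $\tau$. These lifts are pairwise non-isomorphic, and the filtered one has $\lambda=1$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$A_\infty$-Drinfeld centralizers}\label{s:infty}
%%%%%%%%%%%%%%%%%%%%%%%%%

In this section the hom spaces of $\AS$ are projective over $\kk$, and $\CS$ is either $\AS$ or $\Ch^b(\AS)$. The definition of $\ZS_\infty$ requires the bar complex to be an associative algebra, so we work with small, strict monoidal models of $\AS\subset\Ch^b(\AS)$. We keep the notation $E,N,t_X,T_X$ of \S\ref{ss:drinfeld}.

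\subsection{The bar complex}\label{ss:bar}

Let $P_{X,Y}:=\uHom(Y,-)\otimes\uHom(-,X)$ be the free bimodule over $\CS$, so that $\Hom(P_{X,Y},W)=W(X,Y)$. The bar complex is
\[
\BAR_\CS=\bigoplus_{r\ge0}\ \bigoplus_{X_0,\dots,X_r}\uHom(X_0,-)\otimes\uHom(X_1,X_0)\otimes\dots\otimes\uHom(X_r,X_{r-1})\otimes\uHom(-,X_r)[r].
\]
Its differential is the internal one plus the alternating sum of compositions of adjacent factors. Composition defines a quasi-isomorphism $\varepsilon$ from $\BAR_\CS$ to the identity bimodule $I=\uHom(-,-)$; its cone is contracted, over $\kk$, by inserting an identity map at one end. We write $[X]:=\id_X\otimes\id_X$ for the generators with $r=0$.

A bimodule $V$ is \emph{h-projective} if $\Hom(V,W)$ is acyclic whenever $W$ is. Each summand of $\BAR_\CS$, with its internal differential, has the form $P_{X,Y}\otimes K$ for a bounded complex $K$ of projective $\kk$-modules. Sums of such bimodules are h-projective. So is any union $V$ of a chain $0=V_{-1}\subset V_0\subset\cdots$ which splits as graded bimodules and has such sums as subquotients, since $\Hom(V,W)$ is then the limit of a tower of surjections of acyclic complexes (cf.~\cite[\S 3]{Kel94}).

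The next lemma is known \cite[\S 5]{GHW}. It follows quickly from Lemma \ref{lem:acyclic}.

\begin{lemma}\label{lem:bar}
Let $S\subset\BAR_{\Ch^b(\AS)}$ be the sum of the terms in which $X_0,\dots,X_r$ all lie in $\AS$. Then the bimodule $Q:=\BAR_{\Ch^b(\AS)}/S$ is contractible.
\end{lemma}

\begin{proof}
Both $S(A,A')=\BAR_\AS(A,A')$ and $\BAR_{\Ch^b(\AS)}(A,A')$ map quasi-isomorphically to $\Hom(A,A')$. So $Q$ is acyclic by Lemma \ref{lem:acyclic}. Filtering by $r$ shows that $Q$ is h-projective. Hence $\Hom(Q,Q)$ is acyclic, and $\id_Q$ is a boundary.
\end{proof}

\subsection{$A_\infty$-modules}

We recall the definitions of \cite[\S 5 and Appendix A]{EH}. Bimodules over $\CS$ form a dg monoidal category under the convolution product $\diamond$. A map $V\diamond V'\to W$ is a family of products
\[
V(X,Y)\otimes V'(X',Y')\to W(X\star X',Y\star Y')
\]
obeying \eqref{eq:interchange}. Thus $P_{X,Y}\diamond P_{X',Y'}=P_{X\star X',Y\star Y'}$, and the unit object is $P_{\one,\one}$. The bimodules $E$ and $I$ are algebras under $\bullet$ and $\star$, and $\BAR_\CS$ is an algebra under the shuffle product. Its unit is $[\one]$, the map $\varepsilon$ is multiplicative, and $S$ is a subalgebra whose generators multiply as they do in $\BAR_\AS$. We write $\mu$ for all these products.

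For algebras $B$ and $E$, let $\Gamma(B,E)$ be the usual convolution dg algebra. An element $f$ of degree $l$ is a sequence of bimodule maps $f_n\colon B^{\diamond n}\to E$ of degree $l-n$, for $n\ge0$, and
\begin{align*}
(f*g)_m&=\sum_{i+j=m}(-1)^{i|g|}\,\mu\circ(f_i\diamond g_j),\\
(Df)_m&=d(f_m)-(-1)^{|f|}\sum_{i+j+2=m}(-1)^i\,f_{m-1}\circ(\id^{\diamond i}\diamond\mu\diamond\id^{\diamond j}).
\end{align*}
Let $\overline B$ be the cokernel of the unit of $B$. Call $f$ \emph{normalized} if $f_0=0$ and each $f_n$ factors through $\overline B^{\diamond n}$, that is, vanishes when the unit is put in any slot. Call an element $\nu$ of degree one \emph{unital} if $\nu_0=0$, $\nu_1$ preserves the unit, and $\nu_n$ factors through $\overline B^{\diamond n}$ for $n\ge2$. Put
\[
R(\nu):=D\nu+\nu*\nu,\qquad\Theta(f):=Df+\nu'*f-f*\nu,
\]
where $\nu,\nu'$ have degree one and $f$ has degree zero.

\begin{definition}
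An \emph{$A_\infty$ structure} in $\Gamma(B,E)$ is a unital element $\nu$ with $R(\nu)=0$. An object of $\ZS_\infty(\CS,\Ch^b(\MS))$ is a complex $Z$ with an $A_\infty$ structure in $\Gamma(\BAR_\CS,E)$. Two structures $\nu,\nu'$ are \emph{equivalent} if $\Theta(1+h)=0$ for some normalized $h$ of degree zero.
\end{definition}

The equation $\Theta(f)=0$ says that $f$ is a closed morphism $(Z,\nu)\to(Z,\nu')$, and $1+h$ is invertible by the geometric series. So an equivalence is an isomorphism in $\ZS_\infty$ whose underlying map is $\id_Z$.

The following is the standard order by order argument for the Maurer--Cartan equation; compare the construction of strong homotopy actions in \cite{Kel00}.

\begin{lemma}\label{lem:MC}
Let $\rho\colon\Gamma(B,E)\to\Gamma(B',E')$ be a map of dg algebras which acts component by component. Suppose that for each $n\ge1$ the complex $J_n$ of maps $\overline B^{\diamond n}\to E$ killed by $\rho$ is acyclic. If $R(\bar\nu)=0$ and $\bar\nu$ has a unital preimage, then $\bar\nu$ is the image of an $A_\infty$ structure, unique up to equivalence.
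\end{lemma}

\begin{proof}
We first check that $R(\nu)$ and $\Theta(1+h)$ are normalized when $\nu,\nu'$ are unital and $h$ is normalized. Since $\Theta(1)=\nu'-\nu$ is normalized, it is enough to treat $R(\nu)$ and $\Theta(h)$. Their first components $d(\nu_1)$ and $d(h_1)$ kill the unit. Put the unit in one slot of a later component. If the slot is interior, the surviving terms are the two which multiply the unit with a neighbor. If it is at an end, they are the term which multiplies the unit with its neighbor and the term which applies $\nu_1$ or $\nu_1'$ to the unit. In each case the two terms cancel.

Let $\nu$ be a unital preimage of $\bar\nu$. Then $R=R(\nu)$ is normalized and killed by $\rho$, so $R_n\in J_n$ for all $n$. The identity $DR=R*\nu-\nu*R$ shows that the first nonzero component $R_n$ is closed. Write $R_n=d(x)$ with $x\in J_n$, and replace $\nu_n$ by $\nu_n-x$. This kills $R_n$ and leaves the earlier components zero. Doing so for $n=1,2,\dots$ proves existence.

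Given two $A_\infty$ structures $\nu,\nu'$ over $\bar\nu$, start from $f=1$. The components of $\Theta=\Theta(f)$ lie in the $J_n$, and $D\Theta=-\nu'*\Theta-\Theta*\nu$. So the first nonzero component $\Theta_n$ is closed, and we kill it by subtracting an element of $J_n$ from $f_n$. This keeps $f-1$ normalized and killed by $\rho$, so we may continue, and we obtain an equivalence.
\end{proof}

\subsection{The $A_\infty$ lifting lemma}

\begin{theorem}\label{thm:infty}
Assume \eqref{eq:vanishing}, and let $(Z,\tau)\in\ZS(\AS,\KC^b(\MS))$.
\begin{enumerate}
\item There is an $A_\infty$ structure $\nu$ on $Z$ over $\AS$ such that $\nu_1[A]$ represents $\tau_A$ for all $A$. It is unique up to equivalence.
\item Every such $\nu$ extends to an $A_\infty$ structure over $\Ch^b(\AS)$, uniquely up to equivalence.
\item For every such extension, $\nu_1[X]$ represents $\ttau_X$ for all complexes $X$.
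\end{enumerate}
\end{theorem}

\begin{proof}
(1) Work over $\AS$, with $B=\BAR_\AS$. Let $E_{\le0}\subset E$ be the subalgebra spanned by the elements of negative degree and the cycles of degree zero. The projection $E_{\le0}\to H^0(E)$ has kernel $N$ and induces
\[
\rho\colon\Gamma(B,E_{\le0})\to\Gamma(B,H^0(E)).
\]
Here $J_n=\Hom(\overline B^{\diamond n},N)$. This is acyclic, because $N$ is acyclic and $\overline B^{\diamond n}$ is h-projective: it is a bounded above complex of sums of bimodules $P_{A,A'}\otimes K$ with $K$ projective.

By \eqref{eq:mult}, $\tau_\one$ is an invertible idempotent, so $\tau_\one=\id$ and we may take $t_\one=\id$. Naturality and multiplicativity now say that $\id_A\mapsto\tau_A$ is an algebra map $I\to H^0(E)$. Let $\bar\nu_1$ be its composite with $\varepsilon$, and let $\bar\nu_n=0$ for $n\ne1$. Then $R(\bar\nu)=0$. A unital preimage of $\bar\nu$ is obtained by sending $[A]$ to $t_A$ and all other generators to zero. So Lemma \ref{lem:MC} applies.

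It remains to note that every $\nu$ as in (1) is a preimage of $\bar\nu$. It takes values in $E_{\le0}$, since $B$ lies in degrees $\le0$, the map $\nu_n$ has degree $1-n$, and $\nu_1$ is closed. For the same degree reasons, $\rho(\nu)$ is determined by the classes of the $\nu_1[A]$.

(2) Work over $\Ch^b(\AS)$, with $B=\BAR_{\Ch^b(\AS)}$. The bimodules $S^{\diamond n}$ and $\BAR_\AS^{\diamond n}$ are freely generated by the same $\kk$-modules, with the same formulas for differential and product. Hence $\Gamma(S,E)=\Gamma(\BAR_\AS,E|_\AS)$, and restriction to $\AS$ is the map
\[
\rho\colon\Gamma(B,E)\to\Gamma(S,E).
\]
As a graded bimodule, $S$ is a direct summand of $B$ containing the unit. So extension by zero gives a unital preimage of $\nu$. The inclusion $\overline S\to\overline B$ is split as a graded map, and its cokernel is contractible by Lemma \ref{lem:bar}, so it is a homotopy equivalence. Therefore $\Hom(\overline B^{\diamond n},E)\to\Hom(\overline S^{\diamond n},E)$ is a surjective homotopy equivalence, and its kernel $J_n$ is acyclic. Lemma \ref{lem:MC} applies again.

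(3) By \eqref{eq:central} and \eqref{eq:closed}, the rule $f\mapsto f\,t_X$ defines a closed bimodule map $\theta\colon I\to E/N$. The maps $\nu_1$ and $\theta\varepsilon$ from $B$ to $E/N$ agree on $S$: both send $[A]$ to $t_A$, and both kill the generators with $r>0$, which have negative degree. So their difference factors through the contractible bimodule $Q$, and it sends the cycle $[X]$ to a boundary. Thus $\nu_1[X]\equiv T_X+d(y)$ for some $y$, and \eqref{eq:principle} shows that $\nu_1[X]$ is homotopic to $T_X$.
\end{proof}

\end{document}
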